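\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\ii}{\mathrm i}
\newcommand{\bn}{\mathbf n}
\newcommand{\limU}{\lim\nolimits_{\U}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\std}{\stackrel{d}{\to}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}
\title{Stable and non-stable limits for sums of\\ weakly dependent random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all limit laws of the affinely normalized sums, over growing cubes, of strictly stationary weakly dependent random fields on $\Z^d$. Nothing is assumed about moments, tails, the normalizing constants or the mixing rate. For $d=1$, a theorem of Ibragimov says that only stable laws occur. For $d\ge2$ this fails, and we show what takes its place. The normalizing constants are regularly varying with some index $H$. If $H>0$, the limit is a convolution of stable laws with indices $1/H,2/H,\ldots,d/H$, all but the last symmetric. We also identify the limits for $H=0$, and show that every law on the list occurs. For fields with regularly varying marginal tails which mix over arbitrary index sets, we give a necessary and sufficient condition for the stable limit theorem and express its parameters through the tails of finite sums.
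\end{abstract}

\section{Introduction}

Let $(X_j)_{j\in\Z^d}$ be a real-valued strictly stationary random field and let $S_n$ be its sum over the cube $\{1,\ldots,n\}^d$. Summation theory asks two questions about the relation
\begin{equation}\label{lim}
a_n^{-1}(S_n-b_n)\std Y,\qquad a_n>0,\quad b_n\in\mathbb R:
\end{equation}
which non-degenerate laws can $Y$ have, and when is a given law attained? For iid summands the answers are classical. The limit is stable, and a non-Gaussian limit is attained precisely under a condition of balanced regular variation; see Gnedenko and Kolmogorov \cite{GK}.

For sequences, Ibragimov \cite{I} settled the first question. If $d=1$, the sequence is strongly mixing and $a_n\to\infty$, then $Y$ is $\alpha$-stable and $(a_n)$ is regularly varying with index $1/\alpha$; see also \cite[Theorem 18.1.1]{IL}. Later work could therefore concentrate on the second question. Davis \cite{D} and Davis and Hsing \cite{DH} treated it by means of extremes and point processes, and Jakubowski \cite{J93,J97} by blocking and large deviations. Bartkiewicz, Jakubowski, Mikosch and Wintenberger \cite{BJMW} expressed the parameters of $Y$ through the tails of finite sums. They assumed joint regular variation, mixing and anti-clustering, and they pointed out that regular variation is not necessary: it is destroyed by adding a coboundary, and bounded sequences can have stable limits (Gou\"ezel \cite{Gou}). Their approach was developed further by Mikosch and Wintenberger \cite{MW}. For random fields, Heinrich \cite{H} obtained stable limits under $m$-dependence. The extremes of regularly varying fields are studied in \cite{WS,PW}.

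To our knowledge, the first question has not been answered for $d\ge2$. Ibragimov's proof cuts a sum into blocks and discards a fixed number of summands between them. In a field one would have to discard slabs with about $n^{d-1}$ summands, and these need not be negligible. In fact the conclusion fails. Let $(\xi_j)$ and $(C_j)$ be independent iid fields on $\Z^2$, standard normal and standard Cauchy respectively, and put
\[
X_j=\xi_j+C_j-C_{j-(0,1)}.
\]
This field is $1$-dependent, and $n^{-1}S_n\eqd\xi_0+2C_0$, which is not stable.

Fluctuations carried by the boundary of the window are familiar from Coulomb systems (Martin and Yalcin \cite{MY}) and other hyperuniform random measures (Krishnapur and Yogeshwaran \cite{KY}). Closest to our subject is Spodarev \cite{Sp}, who found a hierarchy of limit laws, attached to the faces and vertices of the window, for hyperuniform infinitely divisible moving averages. Decompositions of square integrable fields into martingale and coboundary terms go back to Gordin \cite{Gor}. These results start from a specific model or from moment and summability conditions. Lamperti-type theorems (Davydov and Paulauskas \cite{DP}) yield regular variation of the normalizing constants, but they assume convergence to a stochastically continuous limit field. The example above has no such limit.

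Our main result, Theorem~\ref{main}, answers the first question in every dimension. Its only hypothesis besides \eqref{lim} is that sums over distant boxes are asymptotically independent. The $k$-dimensional faces of the cube contribute an independent stable variable with index $k/H$, where $H$ is the index of $(a_n)$, and no other limits exist. The proof factorizes the limiting characteristic function along the faces. For this we solve a coboundary equation with the help of a weighted shift operator and its tensor square. Such operators are a standard tool in the theory of cocycles; see Moore and Schmidt \cite{MS} and Aaronson and Weiss \cite{AW}. Here they are applied to a limit of the field as $n\to\infty$, one direction at a time. Theorem~\ref{doa} concerns the second question. Under mixing over arbitrary index sets it gives a necessary and sufficient version of the criterion of \cite{BJMW}, without any anti-clustering condition.

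The conditions are introduced in Section~\ref{s2}. Section~\ref{s3} contains the results and their proofs. In Section~\ref{s4} we construct all the limit laws, and we give a field with exponential moments whose limit is not stable.

\section{A discussion of the conditions}\label{s2}

\subsection{Mixing conditions}

A \emph{box} is a set $B=\Z^d\cap\prod_{i=1}^d(x_i,y_i]$ with integers $x_i\le y_i$. We write $S(B)=\sum_{j\in B}X_j$ and $[d]=\{1,\ldots,d\}$. Distances are taken in the maximum norm. For $M,r\ge1$ let
\[
\Delta_n(M,r)=\sup\big|\E e^{\ii(U+V)/a_n}-\E e^{\ii U/a_n}\,\E e^{\ii V/a_n}\big|.
\]
Here each of $U,V$ is a linear combination of at most $M$ sums $S(B)$, with coefficients in $[-M,M]$ and $B\subset[-Mn,Mn]^d$. Moreover, for some $i$ and $x$, the boxes of $U$ lie in $\{j_i\le x\}$ and those of $V$ in $\{j_i>x+r\}$.

\medskip\noindent
\emph{Condition} {\bf (MX)}. $\Delta_n(M,\varepsilon n)\to0$ for all $M\ge1$ and $\varepsilon>0$.

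\medskip\noindent
Like the mixing condition in \cite{BJMW}, this involves only characteristic functions of sums. By a diagonal argument it provides integers $r_n\ge1$ with
\begin{equation}\label{rn}
r_n=o(n)\qquad\text{and}\qquad\Delta_n(M,r_n)\to0\quad\text{for all }M.
\end{equation}

We call the field \emph{strongly mixing} if
\[
\alpha_r=\max_{i\in[d]}\ \sup_{A\in\sigma(X_j:\,j_i\le0),\ A'\in\sigma(X_j:\,j_i>r)}|\P(A\cap A')-\P(A)\P(A')|\to0 .
\]
Since $\Delta_n(M,r)\le16\alpha_r$, such a field satisfies {\bf (MX)} for any $(a_n)$, and \eqref{rn} holds for any $r_n\to\infty$ with $r_n=o(n)$. Condition {\bf (MX)} also allows the mixing coefficients to grow with the size of the sets. It holds, for example, if the coefficient between two sets of at most $N$ sites at distance more than $r$ is $O(N^\theta r^{-\theta'})$ with $\theta\ge 0$ and $\theta'>d\theta$.

The second theorem needs more. Let $\rho_r^*$ be the supremum of the maximal correlation between $\sigma(X_j:j\in D)$ and $\sigma(X_j:j\in D')$ over all finite sets $D,D'$ at distance more than $r$.

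\medskip\noindent
\emph{Condition} {\bf (MX$^*$)}. $\rho^*_r\to0$ as $r\to\infty$.

\medskip\noindent
For $d\ge2$, Bradley \cite{B93} proved that this is equivalent to Rosenblatt's strong mixing condition taken over arbitrary pairs of index sets.

\subsection{Regular variation conditions}

Theorem~\ref{main} has no condition on tails. In Theorem~\ref{doa} we assume regular variation of the marginal only.

\medskip\noindent
\emph{Condition} {\bf (RV$_1$)}. The function $\P(|X_0|>x)$ is regularly varying with index $-\alpha$, $\alpha\in(0,2)$, and $n^d\,\P(|X_0|>a_n)\to1$.

\medskip\noindent
We then put
\[
\overline b_\pm(m)=\limsup_{x\to\infty}\frac{\P(\pm S_m>x)}{\P(|X_0|>x)},\qquad
\underline b_\pm(m)=\liminf_{x\to\infty}\frac{\P(\pm S_m>x)}{\P(|X_0|>x)} .
\]
If all finite-dimensional distributions are regularly varying, as in \cite{DH,BJMW}, the upper and lower limits agree. For $d=1$ they are then the constants $b_\pm(m)$ of \cite{J97,BJMW}.

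\section{Main results}\label{s3}

\begin{theorem}\label{main}
Let $(X_j)_{j\in\Z^d}$, $d\ge1$, be strictly stationary. Assume {\bf (MX)}, and let \eqref{lim} hold with a non-degenerate $Y$. Then $(a_n)$ is regularly varying with an index $H\in\{0\}\cup[1/2,\infty)$, and the following statements hold.
\begin{enumerate}
\item If $H>0$, then
\[
Y\eqd Y_1+\cdots+Y_d,
\]
where the $Y_k$ are independent, each $Y_k$ is either constant or stable with index $k/H\le2$, and $Y_1,\ldots,Y_{d-1}$ are symmetric.
\item If $H=0$, then
\[
Y\eqd c+\sum_{\epsilon\in\{0,1\}^d}(-1)^{\epsilon_1+\cdots+\epsilon_d}\,U_\epsilon
\]
for a constant $c$ and iid random variables $U_\epsilon$.
\item If the field is strongly mixing and $a_n\to\infty$, then $H>0$.
\end{enumerate}
Conversely, for every $H$ and $Y$ as in 1 or 2 there is a $1$-dependent strictly stationary field which satisfies \eqref{lim} with $a_n=n^H$.
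\end{theorem}

\begin{remark}
For $d=1$, parts 1 and 3 are Ibragimov's theorem. For general $d$ and $H>0$, the limit is stable exactly when a single $Y_k$ is non-constant. An asymmetry of $Y$ can only come from $Y_d$, which is constant unless $H\ge d/2$. If $H>0$ and $Y$ has finite variance, then $Y$ is Gaussian and $2H\in[d]$.
\end{remark}

The classical conclusion is restored if the type of the limit does not depend on the shape of the box.

\begin{corollary}\label{shape}
In Theorem~\ref{main} let $H>0$. Suppose that for every $\ell\in(0,\infty)^d$ the sums over $\prod_i(0,\lfloor\ell_in\rfloor]$ converge in distribution to $Y$ after some affine normalization. Then $Y$ is stable.
\end{corollary}

\begin{theorem}\label{doa}
Let $(X_j)_{j\in\Z^d}$, $d\ge1$, be strictly stationary and satisfy {\bf (MX$^*$)} and {\bf (RV$_1$)}. Then $a_n^{-1}(S_n-b_n)$ converges in distribution for some $(b_n)$ if and only if
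\begin{equation}\label{TB}\tag{\bf TB}
\overline b_\pm(m)-\underline b_\pm(m)=o(m^d),\qquad m\to\infty .
\end{equation}
In this case the limits $c_\pm=\lim_{m\to\infty}m^{-d}\,\overline b_\pm(m)$ exist and are finite. The limit law is $\alpha$-stable (degenerate if $c_+=c_-=0$), with L\'evy measure given by
\[
\nu(x,\infty)=c_+x^{-\alpha},\qquad\nu(-\infty,-x)=c_-x^{-\alpha},\qquad x>0 .
\]
In particular, this holds for every jointly regularly varying field with index $\alpha\in(0,2)$ which satisfies {\bf (MX$^*$)}.
\end{theorem}

\begin{remark}
Condition {\bf (MX$^*$)} is stronger than the mixing condition of \cite{BJMW}, so for $d=1$ Theorem~\ref{doa} does not contain their theorem. In return, anti-clustering, negligibility of small values and the existence of $c_\pm$ need not be checked. We do not describe the domains of attraction of the non-stable laws in Theorem~\ref{main}.
\end{remark}

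\subsection{Proof of Theorem~\ref{main}}\label{sproof}

The converse is proved in Section~\ref{sconv}. Let $\psi$ be the characteristic function of $Y$. We take limits along free ultrafilters $\U$ on $\mathbb N$. Only the values of a sequence on a set belonging to $\U$ matter, and a sequence converges if it has the same limit along every $\U$. For $F\subset[d]$ write $\ell_F=\prod_{i\in F}\ell_i$, with $\ell_\emptyset=1$. The following lemma is proved in Section~\ref{sfact}.

\begin{lemma}\label{fact}
Fix $\U$ and a sequence $(r_n)$ satisfying \eqref{rn}. There are characteristic functions $\varphi_F$, $F\subset[d]$, such that $\varphi_F\ge0$ for $F\ne[d]$ and $\varphi_\emptyset(t)=|\E e^{\ii tU}|^{2^d}$ for some random variable $U$, and such that the following holds for every bounded sequence $(t_n)$, with $t=\limU t_n$.
\begin{enumerate}
\item[\rm(i)] If the boxes $B_n$ have side lengths $L_{i,n}=O(n)$ and $\ell_i=\limU L_{i,n}/n>0$, then
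\[
\limU\big|\E e^{\ii t_nS(B_n)/a_n}\big|=\prod_F|\varphi_F(t)|^{\ell_F}.
\]
\item[\rm(ii)] For every integer $s\ge1$,
\[
\limU\E e^{\ii t_n(S_{sn}-s^db_n)/a_n}=\prod_F\varphi_F(t)^{s^{|F|}}.
\]
\item[\rm(iii)] $\limU|\E e^{\ii t_nS_{r_n}/a_n}|=\varphi_\emptyset(t)$.
\end{enumerate}
\end{lemma}

Put $\varphi_k=\prod_{|F|=k}\varphi_F$ for $0\le k\le d$. These functions may depend on $\U$. By (ii), $\psi=\varphi_0\varphi_1\cdots\varphi_d$.

\medskip\noindent
\emph{Step 1. A functional equation.}
Let $s_n=O(n)$ be positive integers with $\limU s_n/n=s>0$, and let $h=\limU a_{s_n}/a_n$. The characteristic functions in \eqref{lim} converge locally uniformly. If $h=\infty$, then (i) with $t_n=\tau a_n/a_{s_n}$ gives $|\psi(\tau)|=1$ for all $\tau$, which is excluded. So $h<\infty$, and (i) gives
\begin{equation}\label{fe}
|\psi(ht)|=\prod_{k=0}^d|\varphi_k(t)|^{s^k},\qquad t\in\mathbb R .
\end{equation}
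If $h=0$, then all $|\varphi_k|\equiv1$, which is also excluded. For $0\le h<h'$ the functions $|\psi(h\,\cdot)|$ and $|\psi(h'\,\cdot)|$ differ, since otherwise $|\psi(t)|=|\psi((h/h')^Nt)|\to1$. Thus $h=h(s)\in(0,\infty)$ is determined by $s$ and $\U$, and $h(1)=1$.

The function $h$ is continuous. Indeed, let $s^{(N)}\to s>0$. If $h(s^{(N)})\to\infty$ along a subsequence, then \eqref{fe} with $t=\tau/h(s^{(N)})$ gives $|\psi|\equiv1$. Any finite limit point satisfies \eqref{fe} and so equals $h(s)$.

Suppose that $\varphi_1,\ldots,\varphi_d$ are degenerate for every $\U$. Then always $h\equiv1$, so $(a_n)$ is slowly varying. Also $\psi(t)=e^{\ii ct}\varphi_0(t)$, which is the law in part 2. If the field is strongly mixing and $a_n\to\infty$, we may let $r_n\to\infty$ so slowly that $S_{r_n}/a_n\to0$ in probability. Then $\varphi_0\equiv1$ by (iii), and $Y$ is degenerate. Hence the present case does not arise under the hypotheses of part 3.

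It remains to treat the case where, for some $\U$, one of $\varphi_1,\ldots,\varphi_d$ is non-degenerate. We show that $(a_n)$ is then regularly varying with a positive index and that part 1 holds.

\medskip\noindent
\emph{Step 2. The function $A=-\log|\psi|$ is regularly varying at infinity.}
For this $\U$, let $K\ge1$ be the largest index with $\varphi_K$ non-degenerate. Choose $\delta>0$ such that $\psi(t)\ne0$ and $|\varphi_K(t)|<1$ for $0<t\le\delta$. By \eqref{fe}, $\psi(h(s)t)\to0$ for these $t$ as $s\to\infty$. A finite limit point of $h(s)$ would contradict the continuity of $\psi$ at zero. Hence $h(s)\to\infty$.

By \eqref{fe} again, $\psi$ has no zero in $[0,h(s)\delta]$, and therefore no zero at all. So for \emph{every} ultrafilter the functions $A_k=-\log|\varphi_k|$ are finite, continuous and non-negative, and
\begin{equation}\label{feA}
A(h(s)t)=\sum_{k=0}^ds^kA_k(t),\qquad s>0,\quad t\in\mathbb R .
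\end{equation}
For the ultrafilter chosen above, $s^{-K}A(h(s)t)\to A_K(t)>0$ for $0<t\le\delta$. By continuity of $h$, every large $x$ equals $h(s)\delta$ for some $s\ge1$, and $s\to\infty$ as $x\to\infty$. Therefore
\[
\lim_{x\to\infty}\frac{A(\lambda x)}{A(x)}=\frac{A_K(\lambda\delta)}{A_K(\delta)},\qquad0<\lambda\le1 .
\]
Thus $A$ is regularly varying. Its index $\beta$ is positive because $A_K(0)=0$.

\medskip\noindent
\emph{Step 3. The sequence $(a_n)$ is regularly varying.}
Let $\U$ be arbitrary. Divide \eqref{feA} by $A(t)=\sum_kA_k(t)$, and let $t\to\infty$ along a sequence on which all ratios $A_k(t)/A(t)$ converge. We obtain
\[
h(s)^\beta=P(s):=\sum_{k=0}^dp_ks^k,\qquad p_k\ge0,\quad\sum_kp_k=1 .
\]
Put $x_n=(a_{2n}/a_n)^\beta$. For $(s_n)$ as in Step 1,
\[
\limU x_{s_n}=R(s):=P(2s)/P(s).
\]
The function $y\mapsto\log P(e^y)$ is strictly convex unless $P$ is a monomial. So either $R$ is strictly increasing, or $P(s)=s^k$ and $R\equiv2^k$.

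We claim that $(x_n)$ converges. If not, choose $\liminf x_n<y<y'<\limsup x_n$ such that $y$ is not a power of $2$. There are infinitely many $n$ with $x_n\le y$ for which some $m=m(n)<n$ satisfies $x_m\ge y'$ and $x_m,\ldots,x_{n-1}>y$. Take $\U$ containing the set of these $n$. Both $x_n$ and $x_{n-1}$ have the limit $R(1)$ along $\U$, so $R(1)=y$. Hence $R$ is strictly increasing. If $\limU m/n=1$, then $y'\le\limU x_m=R(1)=y$, which is false. Otherwise choose $s$ with $\limU m/n<s<1$. Then $R(s)=\limU x_{\lfloor sn\rfloor}\ge y=R(1)$, which is also false. The claim follows.

Consequently, for every $\U$ the function $R$ is constant, and $P(s)=s^k$ with $2^k=\lim x_n$. This $k$ does not depend on $\U$. Thus $a_{\lfloor sn\rfloor}/a_n\to s^H$ with $H=k/\beta$. We have $H>0$, because $h$ was unbounded in Step 2.

\medskip\noindent
\emph{Step 4. The form of the limit.}
Fix $\U$. With $t=1$, equation \eqref{feA} reads
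\begin{equation}\label{powers}
A(x)=\sum_{k=0}^dc_k|x|^{k/H},\qquad c_k=A_k(1),
\end{equation}
and $c_0=0$ by continuity at zero. Substituting this in \eqref{feA} and comparing powers of $s$, we find $A_k(t)=c_k|t|^{k/H}$. For $k<d$ we have $\varphi_k\ge0$, so $\varphi_k(t)=\exp(-c_k|t|^{k/H})$. As this is a characteristic function, $c_k=0$ or $k/H\le2$.

For $\varphi_d$, fix an integer $s\ge1$ and put $e_n=(b_{sn}-s^db_n)/a_n$. If $\limU|e_n|=\infty$, then (ii) with $t_n=\pi/e_n$ gives $-1=1$. So $e_n$ has a finite limit $c$ along $\U$, and (ii) gives $e^{\ii ct}\psi(s^Ht)=\prod_k\varphi_k(t)^{s^k}$. The factors with $k<d$ cancel. Hence for $\lambda=s^d$ we have
\[
\lambda\log\varphi_d(t)=\ii c(\lambda)t+\log\varphi_d(\lambda^{H/d}t),\qquad t\in\mathbb R,
\]
with the continuous logarithm and a real constant $c(\lambda)$. The numbers $\lambda>0$ with this property form a closed multiplicative group. It contains $2^d$ and $3^d$, so it is $(0,\infty)$. Thus $\varphi_d$ is degenerate or stable with index $d/H$. This proves part 1. Since some $Y_k$ is non-constant, $H\ge1/2$.\qed

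\begin{proof}[Proof of Corollary~\ref{shape}]
As in Step 1, Lemma~\ref{fact}(i) gives $h(\ell)\in(0,\infty)$ such that $A(h(\ell)t)=-\sum_F\ell_F\log|\varphi_F(t)|$. The right-hand side is affine in each $\ell_i$. By \eqref{powers} and the linear independence of the powers of $|t|$, so is each function $c_kh(\ell)^{k/H}$. Since $h(s,\ldots,s)=s^H$, the function $h$ is non-constant on some line parallel to an axis. Two different positive powers of $h$ cannot both be affine on that line. So only one $c_k$ is non-zero.
\end{proof}

\subsection{Proof of Lemma~\ref{fact}}\label{sfact}

\emph{Step 1. A limiting field.}
Let $\G$ be the group of integer sequences $x=(x_n)$ with $x_n=O(n)$, two sequences being identified if they agree on a set in $\U$. It is totally ordered and contains $\bn=(n)$ and $r=(r_n)$. Call $L\in\G$ \emph{long} if $\ell=\limU L_n/n>0$. A long element exceeds every integer multiple of $r$. A box $B=\prod_i(x_i,y_i]$ with $x_i\le y_i$ in $\G$ is represented by a sequence of ordinary boxes $B_n$. We call it long if all its sides are long.

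Let $\Gamma$ be the additive group of bounded real sequences. It is generated by $\Gamma_0=\{\gamma:\sup_n|\gamma_n|\le\delta_0\}$, where $\delta_0>0$ is chosen so that $\psi$ has no zero in $[-\delta_0,\delta_0]$. Consider the variables
\[
\exp\Big(\ii\gamma_na_n^{-1}\big(S(B_n)-|B_n|\,n^{-d}b_n\big)\Big),\qquad\gamma\in\Gamma,\quad B\text{ a box}.
\]
Their finite-dimensional laws live on compact tori and therefore converge along $\U$. Kolmogorov's theorem realizes the limit as a coordinate process $Z(\gamma,B)$ on a probability space $(\Omega,\P)$. This process is multiplicative in $\gamma$ and under cutting a box in two, and
\begin{equation}\label{unit}
\E Z(\gamma,(0,\bn]^d)=\psi(\limU\gamma_n).
\end{equation}
By stationarity, each $g\in\G^d$ induces a measure-preserving map of $\Omega$. Its action $T_g$ on random variables satisfies $T_gZ(\gamma,B)=Z(\gamma,B+g)$.

Let $\F^i_{\le x}$ and $\F^i_{>x}$ be generated by the null sets and by the $Z(\gamma,B)$ with $y_i\le x$ and with $x_i\ge x$, respectively. The map $T_g$ replaces $x$ by $x+g_i$ in these $\sigma$-fields. Finite products of the generators span a dense subspace of the corresponding $L^2$ space, so \eqref{rn} implies that
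\begin{equation}\label{ind}
\F^i_{\le x}\quad\text{and}\quad\F^i_{>x+r}\quad\text{are independent.}
\end{equation}
For variables of modulus one we write $\xi\doteq\eta$ if $\xi/\eta$ is a.s.\ constant.

\medskip\noindent
\emph{Step 2. One direction.}
Fix a direction $i$, omit it from the notation, and write $T_x$ for the shift by $x$ in this direction. A \emph{cocycle} is a family $z(x,y)$, $x\le y$ in $\G$, of variables of modulus one such that $z(x,y)$ is measurable for both $\F_{>x}$ and $\F_{\le y}$, and
\[
z(x,y)z(y,y')\doteq z(x,y'),\qquad T_gz(x,y)\doteq z(x+g,y+g).
\]
It is \emph{exact} if these relations are equalities. A \emph{transfer function} of $z$ is a variable $u$ of modulus one, measurable for both $\F_{\le0}$ and $\F_{>0}$, with
\[
z(0,r)\doteq\bar u\,T_ru .
\]
Products and conjugates of transfer functions are transfer functions of the corresponding products and conjugates of cocycles. We prove three facts.
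\begin{enumerate}
\item[(a)] A transfer function is unique up to a constant factor.
\item[(b)] If $\E z(0,L)\ne0$ for some long $L$, then $z$ has a transfer function, and it is measurable for the $\sigma$-field generated by $z$.
\item[(c)] Let $u$ be a transfer function and $z^\flat(x,y)=(T_xu)\,z(x,y)\,T_y\bar u$. Then $|\E z(0,r)|=|\E u|^2$, and for long $L$,
\[
|\E z(0,L)|=|\E u|^2\,|\E z^\flat(0,\bn)|^{\ell}.
\]
If $z$ is exact, then $\E z(0,s\bn)=|\E u|^2(\E z^\flat(0,\bn))^s$ for integers $s\ge1$.
\end{enumerate}

\emph{Proof of} (a). The ratio $v$ of two transfer functions satisfies $v\doteq T_rv$. The two sides are measurable for $\F_{\le0}$ and $\F_{>r}$. By \eqref{ind}, $v$ is independent of itself, hence constant.

\emph{Proof of} (b). On $\Omega^2$, with the product measure and the diagonal shifts, put
\[
w(x,y)(\omega_1,\omega_2)=z(x,y)(\omega_1)\,\overline{z(x,y)(\omega_2)},\qquad w(y,x)=\overline{w(x,y)} .
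\]
The constant factors cancel, so $w$ satisfies the cocycle relations exactly. Moreover $\E w(x,y)=|\E z(x,y)|^2\in[0,1]$. The operator $Vf=w(0,r)T_rf$ is unitary on $L^2(\Omega^2)$, and $V^j1=w(0,jr)$ for $j\in\Z$. By von Neumann's ergodic theorem, the averages
\[
f_N=\frac1N\sum_{j=1}^Nw(0,jr)\qquad\text{and}\qquad\frac1N\sum_{j=1}^Nw(0,-jr)
\]
converge in $L^2$ to the same function $f$, and $Vf=f$. Hence $f$ is measurable for $\F_{>0}^{\otimes2}$, for $\F_{\le0}^{\otimes2}$, and for $\sigma(z)^{\otimes2}$.

To see that $f\ne0$, note that
\[
w(jr,L+jr)=\overline{w(0,jr)}\;w(0,L)\;T_Lw(0,jr)
\]
has expectation $|\E z(0,L)|^2$. Average over $j\le N$ and apply the Cauchy--Schwarz inequality. Since $L>(N+1)r$, \eqref{ind} gives
\begin{align*}
|\E z(0,L)|^4&\le\frac1{N^2}\sum_{j,k=1}^N\E\big[\overline{w(kr,jr)}\;T_Lw(kr,jr)\big]\\
&=\frac1{N^2}\sum_{j,k=1}^N\big(\E w(kr,jr)\big)^2\le\frac1{N^2}\sum_{j,k=1}^N\E w(kr,jr)=\|f_N\|_2^2 .
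\end{align*}

Next, $|f|=T_r|f|$, so $|f|$ is constant by the argument for (a). Normalize $f$ so that $|f|=1$. The function
\[
f(\omega_1,\omega_2)\,f(\omega_2,\omega_3)\,\overline{f(\omega_1,\omega_3)}
\]
on $\Omega^3$ is $T_r$-invariant, because the factors coming from $z(0,r)$ cancel. So it is constant by the same argument. Fixing a typical $\omega_3$, we get $f(\omega_1,\omega_2)\doteq\overline{u(\omega_1)}u(\omega_2)$ for some $u$ of modulus one. Since $u\doteq\int u(\omega_1)f(\omega_1,\cdot)\,\P(d\omega_1)$, the variable $u$ is measurable for $\F_{>0}$, $\F_{\le0}$ and $\sigma(z)$. Finally, $Vf=f$ says that $u\,z(0,r)\,T_r\bar u$ takes the same value at $\omega_1$ and $\omega_2$, so it is constant.

\emph{Proof of} (c). The first formula follows from \eqref{ind}. The family $z^\flat$ is a cocycle, exact if $z$ is, and $z^\flat(x,x+r)$ is constant for every $x$. For long $L$ it follows that $z^\flat(0,L)\doteq z^\flat(r,L-r)$, which is measurable for $\F_{>r}$ and for $\F_{\le L-r}$. By \eqref{ind}, the variables $u$, $z^\flat(0,L)$ and $T_Lu$ are independent. Hence
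\[
\E z(0,L)=|\E u|^2\,\E z^\flat(0,L).
\]
Likewise $z^\flat(0,L)$ is independent of $z^\flat(L,L+L')$. So $\chi(L)=|\E z^\flat(0,L)|\in[0,1]$ satisfies $\chi(L+L')=\chi(L)\chi(L')$ for long $L,L'$. In the exact case this holds without absolute values, which gives the last formula.

For positive integers $j,k$ with $j/k>\ell$, the element $j\bn-kL$ is long, so $\chi(\bn)^j\le\chi(L)^k$. The reverse inequality holds if $j/k<\ell$. Thus $\chi(L)=\chi(\bn)^\ell$, and (c) is proved.

\medskip\noindent
\emph{Step 3. Induction over the directions.}
Let $0\le p\le d$. A \emph{$p$-field} is a family $Z'(\gamma,B)$ of variables of modulus one on $\Omega$, indexed by $\gamma\in\Gamma$ and boxes $B=\prod_{i\le p}(x_i,y_i]$, with the following properties.
\begin{enumerate}
\item[(P1)] Up to constant factors, $Z'$ is multiplicative in $\gamma$ and under cutting a box in two, and $T_gZ'(\gamma,B)\doteq Z'(\gamma,B+g)$ for shifts $g$ in the first $p$ directions.
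\item[(P2)] For each $i\le p$, $Z'(\gamma,B)$ is measurable for $\F^i_{>x_i}$ and for $\F^i_{\le y_i}$.
\item[(P3)] $\E Z'(\gamma,(0,\bn]^p)\ne0$ for $\gamma\in\Gamma_0$.
\end{enumerate}
It is exact if no constant factors occur in (P1). We claim that for every $p$-field there are variables $v_F(\gamma)$ of modulus one, $F\subset[p]$, with $v_F(\gamma+\gamma')\doteq v_F(\gamma)v_F(\gamma')$, such that for all $\gamma\in\Gamma$ and all long $L_1,\ldots,L_p$,
\begin{align}
\Big|\E Z'\Big(\gamma,\prod_i(0,L_i]\Big)\Big|&=\prod_{F\subset[p]}|\E v_F(\gamma)|^{2^{p-|F|}\ell_F},\label{c1}\\
|\E Z'(\gamma,(0,r]^p)|&=|\E v_\emptyset(\gamma)|^{2^p}.\label{c2}
\end{align}
If $Z'$ is exact, we claim in addition that $v_{[p]}$ is exactly multiplicative and that, for integers $s\ge1$,
\begin{equation}\label{c3}
\E Z'(\gamma,(0,s\bn]^p)=\big(\E v_{[p]}(\gamma)\big)^{s^p}\prod_{F\ne[p]}|\E v_F(\gamma)|^{2^{p-|F|}s^{|F|}} .
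\end{equation}

For $p=0$ take $v_\emptyset=Z'$. Let $p\ge1$. Fixing $\gamma$ and all but one side of the box gives a cocycle. By (b) and (c), if its expectation is non-zero for one long side, it is non-zero for all long sides. Changing one side at a time, we see from (P3) that $\E Z'(\gamma,B)\ne0$ for all $\gamma\in\Gamma_0$ and all long $B$.

For a box $J=\prod_{i<p}(x_i,y_i]$ consider the cocycle $Z'(\gamma,J\times(x,y])$ in direction $p$. If $\gamma\in\Gamma_0$ and $J$ is long, it has a transfer function $u(\gamma,J)$ by (b). A general $\gamma$ is a finite sum of elements of $\Gamma_0$. A general $J$ is a signed sum of long boxes, in two ways: for all $i<p$ write
\[
(x_i,y_i]=(x_i,y_i+\bn]\setminus(y_i,y_i+\bn],
\]
or for all $i<p$ write
\[
(x_i,y_i]=(x_i-\bn,y_i]\setminus(x_i-\bn,x_i].
\]
Taking products, we obtain a transfer function $u(\gamma,J)$ for all $\gamma$ and $J$. By the measurability statement in (b), the first representation makes it measurable for every $\F^i_{>x_i}$, $i<p$, and the second for every $\F^i_{\le y_i}$, $i<p$. By (a) the two versions agree up to a constant factor. So $u$ satisfies (P2) in the first $p-1$ directions. Property (P1) for $u$ also follows from (a).

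With $T$ the shift by $\bn$ in direction $p$, define
\[
Z^\flat(\gamma,J)=u(\gamma,J)\;Z'(\gamma,J\times(0,\bn])\;T\overline{u(\gamma,J)} .
\]
This family satisfies (P1) and (P2) in the first $p-1$ directions. It is exact if $Z'$ is, since the constant factors in $u$ and $T\bar u$ cancel. By (c),
\[
\big|\E Z'(\gamma,J\times(0,L_p])\big|=|\E u(\gamma,J)|^2\,|\E Z^\flat(\gamma,J)|^{\ell_p}.
\]
In particular $u$ and $Z^\flat$ satisfy (P3), so both are $(p-1)$-fields. For $F\subset[p-1]$, let $v_F$ be the family which the induction hypothesis attaches to $u$ and $F$, and let $v_{F\cup\{p\}}$ be the one attached to $Z^\flat$ and $F$. The last display gives \eqref{c1}. The other two formulas in (c) give \eqref{c2} and \eqref{c3}.

\medskip\noindent
\emph{Step 4. Conclusion.}
The process $Z$ is an exact $d$-field. If $\limU\gamma_n=0$, then \eqref{unit} and \eqref{c3} with $s=1$ show that every $v_F(\gamma)$ is constant and that $v_{[d]}(\gamma)=1$. Hence $|\E v_F(\gamma)|$ and $\E v_{[d]}(\gamma)$ depend only on $t=\limU\gamma_n$. Regarding $t$ as a constant sequence, put
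\[
q_F(t)=|\E v_F(t)|^2,\qquad\varphi_F=q_F^{\,2^{d-|F|-1}}\quad(F\ne[d]),\qquad\varphi_{[d]}(t)=\E v_{[d]}(t).
\]
The functions $q_F$ and $\varphi_{[d]}$ are positive definite, being the expectations of the exactly multiplicative families $v_F(t)\otimes\overline{v_F(t)}$ and $v_{[d]}(t)$. We have $\prod_F\varphi_F=\psi$, and all factors have modulus at most one. So these functions are continuous at zero, and by Bochner's theorem they are characteristic functions. Now (i), (ii) and (iii) are \eqref{c1}, \eqref{c3} and \eqref{c2}.

Finally, multiplication by $v_\emptyset(t)\otimes\overline{v_\emptyset(t)}$ is a strongly continuous unitary group on $L^2(\Omega^2)$. By Stone's theorem it is multiplication by $e^{\ii tW}$ for a real random variable $W$. The tensor form implies $W(\omega_1,\omega_2)+W(\omega_2,\omega_3)=W(\omega_1,\omega_3)$ a.s. Fixing a typical $\omega_3$ gives $W(\omega_1,\omega_2)=U(\omega_1)-U(\omega_2)$. Hence $q_\emptyset(t)=|\E e^{\ii tU}|^2$.\qed

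\subsection{Proof of Theorem~\ref{doa}}

We first prove an inequality which plays the role that Newman's inequality \cite{N} plays for associated variables. Its first part is due to Bradley \cite{B92}.

\begin{lemma}\label{ineq}
Let $\xi_1,\ldots,\xi_N$ be square integrable complex random variables. Suppose that the maximal correlation between any subfamily and its complement is at most $\rho\le1/2$. Then $\var(\sum_j\xi_j)\le3\sum_j\var(\xi_j)$. If moreover $|\xi_j|=1$ and $\E\xi_j=\kappa\ne0$ for all $j$, then
\[
\Big|\E\prod_{j=1}^N\xi_j-\kappa^N\Big|\le\frac{2\rho}{|\kappa|}\sqrt{3N(1-|\kappa|^2)} .
\]
\end{lemma}

\begin{proof}
For any choice of signs, $\var(\sum\xi_j)\le\frac{1+\rho}{1-\rho}\var(\sum\pm\xi_j)$. Averaging over the signs gives the first assertion.

For the second, put $\Phi(\theta)=\E\prod_j(\kappa+\theta(\xi_j-\kappa))$ for $0\le\theta\le1$. Let $I$ be an independent random set which contains each index independently with probability $\theta$, and let $\Pi_I=\kappa^{N-|I|}\prod_{j\in I}\xi_j$. Then
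\[
\Phi'(\theta)=\sum_j\E\Big[(\xi_j-\kappa)\prod_{k\ne j}(\kappa+\theta(\xi_k-\kappa))\Big]
=\frac1{\kappa(1-\theta)}\,\E\Big[\Pi_I\sum_{j\notin I}(\xi_j-\kappa)\Big].
\]
Given $I$, the last expectation is a covariance between complementary subfamilies, and $|\Pi_I|\le1$. Its modulus is therefore at most $\rho\sqrt{3(N-|I|)(1-|\kappa|^2)}$. By Jensen's inequality,
\[
|\Phi'(\theta)|\le\rho\,|\kappa|^{-1}(1-\theta)^{-1/2}\sqrt{3N(1-|\kappa|^2)} .
\]
Integration over $[0,1]$ completes the proof.
\end{proof}

Below, $c$ stands for constants depending only on the law of the field and on $(a_n)$, and $c_t$ may depend on $t$ as well. Split $\Z^d$ into finitely many sublattices whose points are far apart. Lemma~\ref{ineq} then gives
\[
\var\Big(\sum_{j\in D}f(X_j)\Big)\le c\,|D|\,\E f(X_0)^2
\]
for all finite $D$ and bounded $f$. Put
\[
\mu_n=\E X_0I_{\{|X_0|\le a_n\}},\qquad W_n(D)=a_n^{-1}\sum_{j\in D}(X_j-\mu_n).
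\]
Truncate the $X_j$ at $a_n$ and at $a_n/|t|$, respectively, and apply this variance bound and Karamata's theorem. For $t\ne0$ and $n\ge n_0(t)$, uniformly in $D$,
\begin{equation}\label{small}
|1-\E e^{\ii tW_n(D)}|\le c_t\frac{|D|}{n^d},\qquad1-|\E e^{\ii tW_n(D)}|\le c\,|t|^\alpha\frac{|D|}{n^d}.
\end{equation}

Let $Q_n$ be the law of $W_n((0,n]^d)$. For $m\le n$, let $Q_{n,m}$ be the law of the sum of $\lfloor(n/m)^d\rfloor$ independent copies of $W_n((0,m]^d)$. All these laws form a tight family. Indeed, each involves at most $n^d$ summands. For large $n$, one of them exceeds $Ka_n$ in modulus with probability at most $2K^{-\alpha}$. After truncation at $Ka_n$, the means and variances are bounded for each fixed $K\ge1$.

Next we show that the characteristic functions satisfy
\begin{equation}\label{appr}
\lim_{m\to\infty}\limsup_{n\to\infty}|\widehat Q_n(t)-\widehat Q_{n,m}(t)|=0 .
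\end{equation}
Take $r\le m$ with $\rho_r^*\le1/2$. Place $N=\lfloor n/(m+r)\rfloor^d$ cubes of side $m$ in $(0,n]^d$, at mutual distances greater than $r$. The set $D$ of remaining sites has $|D|/n^d\le dr/m+o(1)$. Since
\[
\E|e^{\ii tW_n(D)}-1|^2\le2\,|1-\E e^{\ii tW_n(D)}|,
\]
omitting $D$ changes $\widehat Q_n(t)$ by at most $c_t\sqrt{r/m}+o(1)$. For $\kappa=\E e^{\ii tW_n((0,m]^d)}$, \eqref{small} gives $|1-\kappa|\le c_t(m/n)^d$. By Lemma~\ref{ineq}, the characteristic function of the sum over the $N$ cubes is within $c_t\rho_r^*$ of $\kappa^N$ for large $n$. Also $|\kappa^N-\widehat Q_{n,m}(t)|\le c_tr/m+o(1)$. Letting $n$, $m$ and $r$ tend to infinity in this order proves \eqref{appr}.

Let $\mathcal N\subset\mathbb N$ be an infinite set such that all limit points of $(Q_n)_{n\in\mathcal N}$ are translates of one law $Q$. We claim that $Q$ is infinitely divisible without Gaussian part, and that its L\'evy measure $\nu$ satisfies
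\begin{equation}\label{tails}
\lim_{m\to\infty}\ \limsup_{n\in\mathcal N}\big|(n/m)^d\,\P(\pm S_m>xa_n)-\nu(\pm(x,\infty))\big|=0
\end{equation}
for all $x>0$ with $\nu\{-x,x\}=0$.

To prove this, take any $m_k\to\infty$. By \eqref{appr} and since $\mu_n/a_n\to0$, whenever $n_k\in\mathcal N$ grows fast enough we have
\[
m_k/n_k\to0,\qquad m_k^d\mu_{n_k}/a_{n_k}\to0,\qquad\widehat Q_{n_k}(t)-\widehat Q_{n_k,m_k}(t)\to0\quad(t\in\mathbb Q).
\]
By tightness, $Q_{n_k,m_k}$ converges along a subsequence to a translate of $Q$. These are the laws of the row sums of a row-wise iid array, which is infinitesimal by \eqref{small}. The limit of such sums is infinitely divisible, and the summed tails converge to the tails of its L\'evy measure at continuity points \cite[\S\S24--25]{GK}. Thus, along the subsequence,
\[
(n_k/m_k)^d\,\P(\pm S_{m_k}>xa_{n_k})\to\nu(\pm(x,\infty)).
\]
If \eqref{tails} failed, we could have chosen $m_k$ and $n_k$ so as to violate this. The second bound in \eqref{small} gives $|\widehat Q(t)|\ge e^{-c|t|^\alpha}$ for all $t$, which excludes a Gaussian part. The claim is proved.

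We have $n^d\P(|X_0|>xa_n)\to x^{-\alpha}$ and $a_{n+1}/a_n\to1$. Hence, as $n\to\infty$ through all integers, the upper and lower limits of $n^d\P(\pm S_m>xa_n)$ are $x^{-\alpha}\overline b_\pm(m)$ and $x^{-\alpha}\underline b_\pm(m)$.

If $a_n^{-1}(S_n-b_n)$ converges, we may take $\mathcal N=\mathbb N$ in \eqref{tails}. Then $m^{-d}\overline b_\pm(m)$ and $m^{-d}\underline b_\pm(m)$ both tend to $x^\alpha\nu(\pm(x,\infty))$. This gives \eqref{TB} and the form of $\nu$. Conversely, assume \eqref{TB}, and let $Q$ be the limit of $Q_n$ along some $\mathcal N$. Then \eqref{tails} shows that $c_\pm$ exist and that $\nu(\pm(x,\infty))=c_\pm x^{-\alpha}$. So all limit points of the tight sequence $(Q_n)$ are translates of one stable law, and the sequence converges after recentering.\qed

\section{Examples}\label{s4}

We write $D_i\xi_j=\xi_j-\xi_{j-\mathbf e_i}$, where $\mathbf e_i$ is the $i$th unit vector.

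\subsection{$1$-dependent fields}\label{sconv}

Here we prove the converse part of Theorem~\ref{main}. Let $H>0$ and $Y_1,\ldots,Y_d$ be as in part 1. Take independent iid fields $\xi^{(k)}$ with $\xi^{(k)}_0\eqd2^{-(d-k)H/k}Y_k$, and put
\[
X=\xi^{(d)}+\sum_{k=1}^{d-1}D_{k+1}\cdots D_d\,\xi^{(k)} .
\]
This field is stationary and $1$-dependent. For $k<d$, the $k$th term sums over the cube to a signed sum of $2^{d-k}n^k$ distinct variables $\xi_j^{(k)}$. By symmetry and stability this sum has the law of $n^HY_k$. The sum of $\xi^{(d)}$ has the law of $n^HY_d$ up to a shift. Hence, for suitable $b_n$,
\[
n^{-H}(S_n-b_n)\eqd Y_1+\cdots+Y_d\qquad\text{for every }n .
\]
For $H=0$, take $X=D_1\cdots D_d\,\xi$ with an iid field $\xi$ of the same marginal law as $U_\epsilon$. Then $S_n$ has the law of $Y-c$ for every $n$.

\subsection{A non-stable limit with light-tailed summands}

Non-stable limits do not require heavy-tailed summands. We use a random grain model of the kind studied by Kaj et al.\ \cite{KLNS}. Let $d=3$ and let $R$ be a positive integer-valued variable with $\P(R>x)\sim x^{-8/3}$. Independently in each layer $\Z^2\times\{j_3\}$, attach to every site $z$ a Poisson number, with mean one, of squares $z+(0,R]^2$. The squares have independent sizes and independent fair signs. Let $\eta_j$ be the sum of the signs of the squares covering $j$, and put
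\[
X=\xi+D_3\eta,
\]
where $\xi$ is an independent iid standard normal field. The number of squares covering a site is Poisson with mean $\E R^2<\infty$. So $X_0$ has all exponential moments.

In a given layer, the mean number of squares with $R>n^{0.9}$ which meet a window of side $O(n)$ is
\[
O\big(\E(n+R)^2I_{\{R>n^{0.9}\}}\big)=o(1).
\]
By telescoping, a sum of $X$ over a box involves $\eta$ in only two layers. So these large squares can be deleted in the definition of $\Delta_n(M,\varepsilon n)$ with a uniform error $o(1)$. After the deletion $U$ and $V$ are independent for large $n$, and {\bf (MX)} follows.

Now consider the sum of $\eta$ over $(0,n]^2$ in one layer, with the large squares deleted. All but $O(n^{1.9})$ of the relevant sites $z$ carry only squares inside the window. Each site contributes $O(n^{-2})$ to the logarithm of the characteristic function at $t\,n^{-3/2}$. Since $\P(R^2>y)\sim y^{-4/3}$, this logarithm equals
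\[
-n^2\,\E\big(1-\cos(tR^2n^{-3/2})\big)+o(1)\to-c\,|t|^{4/3},\qquad c>0 .
\]
Therefore $n^{-3/2}S_n$ converges to the law with characteristic function $\exp(-t^2/2-2c|t|^{4/3})$. This is the case $H=3/2$ of Theorem~\ref{main}, with $Y_2$ and $Y_3$ both non-constant.

\subsection{Condition \eqref{TB} can fail}

Let $\xi$ be an iid symmetric field with $\P(|\xi_0|>x)=x^{-\alpha}$ for $x\ge1$, where $\alpha\in(0,2)$. Put $g(y)=(-1)^ky$ for $k!\le|y|<(k+1)!$, $k\ge1$, and
\[
X_j=\xi_j+g(\xi_{j-\mathbf e_1}).
\]
The field is $1$-dependent and $\P(|X_0|>x)\sim2x^{-\alpha}$, so {\bf (MX$^*$)} holds, and so does {\bf (RV$_1$)} with $a_n=(2n^d)^{1/\alpha}$. The sum $S_m$ consists of independent terms: $m^d-m^{d-1}$ copies of $\xi_0+g(\xi_0)\in\{0,2\xi_0\}$ and $2m^{d-1}$ copies of $\xi_0$. Taking $x=\sqrt k\,k!$ with $k$ even and with $k$ odd gives
\[
\overline b_+(m)\ge2^{\alpha-2}(m^d-m^{d-1}),\qquad\underline b_+(m)\le m^{d-1}/2 .
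\]
Thus \eqref{TB} fails. By Theorem~\ref{doa}, $a_n^{-1}(S_n-b_n)$ does not converge for any choice of $(b_n)$.

\end{document}
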